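# Tate–Shafarevich groups over global function fields at almost all primes and at the characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract**

Brown computed the $l$-primary part of the Tate–Shafarevich group of an elliptic curve over a global function field from the divisibility of Drinfeld–Heegner points. His theorem omits a set of primes $l$ of positive density, as well as $2$ and the characteristic $p$. We prove his formula for all but finitely many $l$, under an explicit Galois condition which allows $l=2$. We also construct Kolyvagin derivatives for $l=p$, using wildly ramified characters, and show that they determine the $p$-primary part.

**AMS Mathematics Subject Classification:** 11G05, 11G09, 11G40, 11R58

**Keywords:** Tate–Shafarevich groups, Drinfeld–Heegner points, flat cohomology

**Table of Contents**

Chapter 1. Preliminaries

Chapter 2. Duality and local norms

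Chapter 3. The cohomology classes $\gamma(c)$

Chapter 4. Structure of the Tate–Shafarevich group

## Chapter 1. Preliminaries

### 1.1. Introduction

Let $F$ be a global field of characteristic $p$ with constant field $\mathbb F_q$. Let $E/F$ be an elliptic curve and $K/F$ an imaginary quadratic extension, subject to the hypotheses of §1.2. Write $P_0\in E(K)$ for the basic Drinfeld–Heegner point and $\epsilon$ for the sign in the functional equation of $E/F$.

If $P_0$ has infinite order then $\operatorname{Sha}(E/F)$ is finite ([1], see also [19]). Brown [2, Theorem 1.1.1] determined its $l$-primary component for $l$ in a certain set $\mathcal P$ and prime to $|\operatorname{Pic}(A)|$. His derived points use inert primes whose norm is $-1$ modulo $l$. No such primes exist if $l=p$, or if $l$ is odd and $q$ has odd order modulo $l$. The second case includes every $l\equiv3\pmod 4$ for which $q$ is a square modulo $l$. We replace $\mathcal P$ by the following larger set.

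**1.1.1. Definition.** A prime number $l$ is *regular* if one of these conditions holds.

(i) $l\ne2,p$, and $\operatorname{Gal}(K(E[l])/K)$ contains a homothety other than $1$.

(ii) $l=2\ne p$, $E(K)[2]=0$, and $E$ has multiplicative reduction at some place where $j(E)$ has a pole of odd order.

(iii) $l=p\ne2$, $j(E)\notin F^p$, and some element of $G_K$ acts as $-1$ on $E[p](\bar F)$.

By Igusa's theorem [8], all but finitely many primes are regular. So is every prime of $\mathcal P$.

For regular $l$, we define in §3.1 a family $\Lambda^r(N)$ of sets $c$ of $r$ ring class characters with values in $\mathbb Z/l^N$. Let $L_c$ be the field cut out by $c$. Let $Y_c\in E(L_c)$ be the trace of the Drinfeld–Heegner point whose conductor is that of $L_c$. Put

$$P_c=\sum_{g\in \operatorname{Gal}(L_c/K)}\Big(\prod_{\chi\in c}\chi(g)\Big)\,gY_c\ \in\ E(L_c)/l^NE(L_c).$$

Let $m_r(N)$ be the largest $m\le N$ such that $l^m$ divides $P_c$ for all $c\in\Lambda^r(N)$, and put

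$$M_r=\lim_{N\to\infty}m_r(N)-r\nu .$$

The integer $\nu\ge0$ is fixed in (3.1.1). It is zero for $l=2$, for $l=p$, and for almost all $l$. The number $M_0$ is the same as in [2].

**1.1.2. Theorem.** *Assume that $P_0$ has infinite order and that $l$ is regular. If $l=p$, assume also that the Selmer group over $K$ of the Frobenius isogeny $E\to E^{(p)}$ is zero. Then the limits $M_r$ exist and form a non-increasing, eventually constant sequence of integers, and*

$$\operatorname{Sha}(E/F)[l^\infty]\cong\prod_{i\ge0,\ (-1)^i=\epsilon}\big(\mathbb Z/l^{M_i-M_{i+1}}\big)^2 .$$

*The product over the remaining $i\ge 0$ is the $l$-primary part of the Tate–Shafarevich group of the quadratic twist of $E$ by $K$.*

No condition is imposed on $q$ modulo $l$, on $\operatorname{Pic}(A)$, on Tamagawa numbers or on the degree of $\infty$. The module $E[l]$ may be reducible.

When $p$ is regular, the $p$-primary part is determined even without the hypothesis on the Frobenius isogeny. Theorem 4.1.2 identifies it with an explicit group generated by first or second derivatives $P_c$. For curves all of whose primes are regular, such as the one in Remarks 4.1.4, this gives the whole group $\operatorname{Sha}(E/F)$.

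The formula of [2] cannot hold for all curves and all primes: Proposition 4.1.3 disproves it at $p$ for high Frobenius twists. We obtain no structure theorem at the finitely many irregular primes, which include $l=p=2$.

The global argument in §4.3 is Kolyvagin's [10], [15]. We arrange it so that each auxiliary prime has to detect only two classes, which is what permits $l=2$ and $l=p$. For $l\neq p$ we use primes that split in $K$. Their use in anticyclotomic Euler systems is due to Jetchev, Nekovář and Skinner (see [3, §8]). Derivatives of Heegner points for general ring class groups were studied by Darmon [6]. The local theory for $l=p$ builds on the norm computations of Mazur [12] and Lubin–Rosen [11], the regularized points of Bertolini–Darmon [4], and the twisted local conditions of Mazur–Rubin [14].

Chapter 2 contains the local theory. Chapter 3 constructs the cohomology classes and proves two Hasse principles. The main theorems are stated in full and proved in Chapter 4.

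### 1.2. Notation and hypotheses

Let

- $\infty$ be a place of $F$ at which $E$ has split multiplicative reduction;
- $A$ be the ring of functions regular outside $\infty$, and $I$ the conductor of $E$ away from $\infty$;
- $K\ne F\mathbb F_{q^2}$ be a separable quadratic extension of $F$ in which $\infty$ is inert and all primes dividing $I$ split;
- $\tau$ be the generator of $\operatorname{Gal}(K/F)$, or a lift of it;
- $\kappa(z)$, $Q_z$, $\tilde E$, $a_z$ be the residue field, its order, the reduction of $E$ and the trace of Frobenius at a prime $z\nmid I$ of $A$;
- $K[\mathfrak c]$ be the ring class field of conductor $\mathfrak c$ prime to $I$, and $y_{\mathfrak c}\in E(K[\mathfrak c])$ the Drinfeld–Heegner point of [2, §3.4], so that $P_0=\operatorname{Tr}_{K[0]/K}y_0$;
- $E^+=E$, $E^-$ be its twist by $K$, and $E_r=E^{(-1)^{r+1}\epsilon}$ for $r\ge 0$;
- $\psi:G_F\to\mathbb Z_p^\times$ be the character of the étale quotient of $E[p^\infty]$, and $\psi_r$ the same character for $E_r$.

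Cohomology of group schemes is flat cohomology.

### 1.3. Relations between Drinfeld–Heegner points

(1.3.1) Write $\sigma_{\mathfrak a}$ for the Artin symbol of an ideal $\mathfrak a$, and $\operatorname{Tr}$ for the trace from $K[\mathfrak c+z]$ to $K[\mathfrak c]$. The following relations hold modulo torsion [1, §4.8].

(a) If $z\nmid\mathfrak c$ is inert, the degree is $Q_z+1$ and $\operatorname{Tr}y_{\mathfrak c+z}=a_zy_{\mathfrak c}$.

(b) If $z=w\bar w\nmid\mathfrak c$ is split, the degree is $Q_z-1$ and $\operatorname{Tr}y_{\mathfrak c+z}=(a_z-\sigma_w^{-1}-\sigma_{\bar w}^{-1})y_{\mathfrak c}$.

(c) If $z\mid\mathfrak c$, the degree is $Q_z$ and $\operatorname{Tr}y_{\mathfrak c+z}=a_zy_{\mathfrak c}-\sigma_z^{-1}y_{\mathfrak c-z}$.

(d) $\tau y_{\mathfrak c}=-\epsilon\,gy_{\mathfrak c}$ for some $g\in\operatorname{Gal}(K[\mathfrak c]/K)$.

The first three come from listing the sublattices of index $z$ in the order of conductor $\mathfrak c$. The normalization of the Artin symbol will not matter.

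(1.3.2) In case (b), $y_{\mathfrak c+z}\equiv\sigma_w^{-1}y_{\mathfrak c}$ modulo every place above $w$. Indeed, the Drinfeld module attached to $y_{\mathfrak c}$ has ordinary reduction at such a place. Its cyclic subgroups of order $z$, other than the kernel of the ideal $w$, therefore all reduce to the same étale subgroup. The corresponding quotients have the same reduction.

## Chapter 2. Duality and local norms

### 2.1. Duality and descent

(2.1.1) Let $J$ be an elliptic curve over a local field $\mathsf K$, and let $m\ge1$ be any integer. Write $\delta:H^1(\mathsf K,J[m])\to H^1(\mathsf K,J)$ for the natural map. A class is *Kummer* if $\delta$ kills it, that is, if it comes from $J(\mathsf K)$.

The Weil pairing gives a perfect symmetric pairing $\langle\,,\rangle$ on $H^1(\mathsf K,J[m])$ with values in $\mathbb Z/m$. The Kummer classes are their own annihilator. The resulting duality between $H^1(\mathsf K,J)$ and $J(\mathsf K)$ makes restriction adjoint to the norm. The group $H^2(\mathsf K,J[m])$ is dual to $J(\mathsf K)[m]$. See [16, I.2.3, I.3.4, III.6.10, III.7.8].

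(2.1.2) Let $J$ be an elliptic curve over $F$. The local pairings of two global classes sum to zero. The group $\operatorname{Sel}_m(J)$ is finite, and the sequence

$$0\to\operatorname{Sel}_m(J)\to H^1(F,J[m])\to\bigoplus_vH^1(F_v,J)[m]\to\operatorname{Sel}_m(J)^\vee$$

is exact. For $p\mid m$ see [5] and [17].

(2.1.3) Let $L/L_0$ be a finite Galois extension with $J(L)[m]=0$. Restriction identifies $H^1(L_0,J[m])$ with the invariants of $H^1(L,J[m])$. So a point $P\in J(L)$ which is invariant modulo $m$ defines a class over $L_0$. It is the torsor $\{u:mu=P\}$ with descent datum $u\mapsto gu-((g-1)P)/m$. Its image in $H^1(L_0,J)$ is the class of the cocycle $g\mapsto-((g-1)P)/m$. For $p\nmid m$, the class itself is represented by

$$g\mapsto (g-1)(P/m)-\big((g-1)P\big)/m .$$

### 2.2. Norms at an anomalous ordinary prime

(2.2.1) In this section $p$ is odd. Let

- $\mathsf K/\mathsf F$ be an unramified quadratic extension of local fields of characteristic $p$;
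- $\bigcup_m\mathsf L_m$ be a totally ramified $\mathbb Z_p$-extension of $\mathsf K$, dihedral over $\mathsf F$, with generator $\sigma$ and involution $\tau$;
- $\mathsf L=\mathsf L_N$, $G=\operatorname{Gal}(\mathsf L/\mathsf K)$, $\mathcal N=\sum_j\sigma^j$ and $D=\sum_j j\sigma^j$ with $0\le j<p^N$, so that $(\sigma-1)D=p^N-\mathcal N$;
- $J/\mathsf F$ be an elliptic curve with good ordinary reduction, unit root $\alpha\equiv1\pmod{p^N}$, and $J(\mathsf K^{\rm sep})[p]=0$;
- $\beta=1-\alpha^{-2}$, a non-zero element of $p^N\mathbb Z_p$;
- $X$ be the pro-$p$ part of $J(\mathsf L)$, $\hat X=\hat J(\mathsf L)$ the formal group, and $\tilde X=X/\hat X\cong\mathbb Z_p/\beta$.

We let $\tau$ act on $\hat H^0(G,X)=X^G/\mathcal NX$ and on $\hat H^{-1}(G,X)=\ker\mathcal N/(\sigma-1)X$ through its action on $X$.

**2.2.2. Lemma.** (i) *For $i=0,-1$ there is an exact sequence*

$$0\to\hat H^i(G,\hat X)\to\hat H^i(G,X)\to\hat H^i(G,\tilde X)\to0.$$

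*Both outer terms are cyclic of order $p^N$. The involution $\tau$ acts as $-1$ on the first and as $+1$ on the last.*

(ii) *There is a $\tau$-equivariant isomorphism $\lambda:\hat J(\mathsf K)/p^N\to U^1(\mathsf K)/p^N$, where $U^1$ denotes principal units. It does not depend on the tower, and it takes the norms from $\mathsf L$ onto the norms from $\mathsf L$.*

*Proof.* Let $U_m$ be the group of principal units of the completed maximal unramified extension of $\mathsf L_m$, written additively. Let $\phi$ be the Frobenius over $\mathsf L_m$. The formal group becomes multiplicative over these fields, which gives exact sequences [11]

$$0\to\hat J(\mathsf L_m)\to U_m\xrightarrow{\ \phi-\alpha^2\ }U_m\to0 .$$

The norms $U_m\to U_{m-1}$ are surjective. There are isomorphisms

$$\partial_m:\hat H^{-1}(\operatorname{Gal}(\mathsf L_m/\mathsf K),U_m)\to\mathbb Z/p^m$$

which send $\sigma\varpi/\varpi$ to $1$ for every uniformizer $\varpi$. They are compatible with norms and invariant under $\phi$. See [18, Chapters V and XIII].

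Thus $\phi-\alpha^2$ kills $\hat H^{-1}(G,U_N)$, and the long exact sequence gives

$$\hat H^{-1}(G,\hat X)\cong\hat H^{-1}(G,U_N)\cong\hat H^0(G,\hat X).\tag{2.2.3}$$

On $\hat X$ the involution acts as $\alpha^{-1}\tilde\tau$, where $\tilde\tau$ is the extension of $\tau$ with $\tilde\tau^2=\phi$. Since $\tilde\tau$ inverts $\sigma$, this action is $-1$ on the three groups in (2.2.3). On $\tilde X$ the group $G$ acts trivially and $\tau$ acts as $\alpha=1$.

The connecting map $\hat H^{-1}(G,\tilde X)\to\hat H^0(G,\hat X)$ commutes with $\tau$, so it is zero. The other connecting map is zero because $X^G\to\tilde X$ is surjective. This proves (i).

The groups $U_m$ are torsion-free, and $\phi-1$ is also surjective on them. For $m=0$ and $m=N$, both $\hat J(\mathsf L_m)/p^N$ and $U^1(\mathsf L_m)/p^N$ are therefore identified with $(U_m/p^N)^{\phi=1}$. This proves (ii). ∎

The next lemma replaces the congruence relation of the tame theory.

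**2.2.4. Lemma.** *Let $x\in X^G$, and let $y_m$ be a norm-compatible sequence in the pro-$p$ parts of the $J(\mathsf L_m)$, with $y_0=\beta x$. Put $\theta=y_N-\beta p^{-N}x$. Then the class of $\theta$ in $\hat H^{-1}(G,X)$ and the class of $x$ in $\hat H^0(G,X)$ have the same order.*

*Proof.* The hypotheses are preserved by projection to the eigenspaces of $\tau$, so we treat these separately.

In the $+$ eigenspace we may compute in $\tilde X$. There $y_N=p^{m-N}y_m=0$ for large $m$. Multiplication by $\beta p^{-N}$ is an isomorphism $\tilde X/p^N\to\tilde X[p^N]$, which gives the result.

In the $-$ eigenspace all the points lie in the formal group. Choose norm-compatible elements $w_m\in U_m$ with $w_0=x$, and define $p$-adic integers

$$a=\lim_m\partial_m\big((\phi-\alpha^2)w_m\big),\qquad a'=\lim_m\partial_m(y_m-\beta w_m).$$

Applying $\phi-\alpha^2$ to $y_m-\beta w_m$ gives $(1-\alpha^2)a'=-\beta a$. Hence $a'=\alpha^{-2}a$.

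Under (2.2.3), $a\bmod p^N$ corresponds to the class of $x$. Also $a'\bmod p^N$ corresponds to the class of $\theta$, because

$$\theta-(y_N-\beta w_N)=\beta p^{-N}(p^N-\mathcal N)w_N\in(\sigma-1)U_N.\qquad∎$$

For $\theta\in X$ with $\mathcal N\theta=0$, the point $D\theta$ is invariant modulo $p^N$. Let $t(\theta)\in H^1(\mathsf K,J[p^N])$ be the class it defines by (2.1.3). Let $\mathcal T$ be the group of all these classes.

**2.2.5. Lemma.** *The group $\mathcal T$ is stable under $\tau$ and isotropic. The order of $\delta(t(\theta))$ is that of $\theta$ in $\hat H^{-1}(G,X)$. The group $\delta(\mathcal T)$ is the annihilator of $\mathcal NJ(\mathsf L)$.*

*Proof.* Stability follows from $\tau D\equiv-D\tau\pmod{p^N}$. By (2.1.3), $\delta(t(\theta))$ is the class of the cocycle $\sigma\mapsto-\theta$. So $\delta(\mathcal T)=H^1(G,J(\mathsf L))$, which is the annihilator of the norms by (2.1.1).

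Put $H=H^1(\mathsf L,J[p^N])$. By the Hochschild–Serre spectral sequence, $H^1(G,H)$ is a subquotient of $H^2(\mathsf K,J[p^N])=0$. The Kummer class of $\theta$ therefore has the form $(1-\sigma)h$ with $h\in H$. Then the class of $D\theta$ is $\mathcal Nh$, so $t(\theta)$ is the corestriction of $h$.

Let $\theta',h'$ be a second such pair, and put $b_j=\langle h,\sigma^jh'\rangle$. Kummer classes over $\mathsf L$ are orthogonal, so $b_{j+1}-2b_j+b_{j-1}=0$. Thus $(b_j)$ is an arithmetic progression in $\mathbb Z/p^N$. As $p$ is odd,

$$\langle t(\theta),t(\theta')\rangle=\sum_{j=0}^{p^N-1}b_j=0.\qquad∎$$

## Chapter 3. The cohomology classes $\gamma(c)$

### 3.1. The sets $\Lambda^r(N)$

(3.1.1) Fix a regular prime $l$. If $l=2$ or $l=p$, put $\nu=0$. Otherwise, the image of $\operatorname{Gal}(K^{\rm sep}/K\bar{\mathbb F}_q)$ is open in $\operatorname{SL}_2(\mathbb Z_l)$ by Igusa's theorem, and so is its closed commutator subgroup. Choose $\nu\ge0$ such that this subgroup contains all elements of $\operatorname{SL}_2(\mathbb Z_l)$ congruent to $1$ modulo $l^\nu$. When $l\ge5$ and the image is $\operatorname{SL}_2(\mathbb Z_l)$, we take $\nu=0$.

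Fix $e\ge1$ such that $l^e$ is divisible by the $l$-part of $2\prod_w|\Phi_w|$. Here $\Phi_w$ is the geometric component group of $E$ at the place $w$ of $K$. For a large integer $N$, put

$$n=N-e>\nu,\qquad R=\mathbb Z/l^n.$$

(3.1.2) In all cases $E(K)[l]=0$. Hence $E$ has no $l$-torsion over any Galois $l$-extension of $K$. For $m\le m'$ we identify $H^1(F,E_i[l^m])$ with the $l^m$-torsion of $H^1(F,E_i[l^{m'}])$.

If $l=p$, more is true: $E$ has no point of order $p$ over any separable extension of $F$, algebraic or not. Such a point would make $j(E)$ a $p$-th power.

**3.1.3. Definition.** A prime $z\nmid I$ of $A$ is a *Kolyvagin prime* (of level $N$) in the following cases.

(a) $l\ne p$: the prime $z$ splits in $K$, $Q_z\equiv1\pmod{l^N}$, and $\tilde E(\kappa(z))[l^\infty]\cong\mathbb Z/l^\nu\times\mathbb Z/l^{b_z}$ with $b_z\ge N$.

(b) $l=p$: the prime $z$ is inert in $K$, $Q_z\equiv0$ and $a_z\equiv\pm1\pmod{p^N}$.

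In case (b), exactly one of the two twists $E_i$ has unit root congruent to $1$ at $z$. We say that $z$ is *anomalous* for that twist.

A *character at $z$* is a continuous homomorphism

$$\chi:\mathbb A_K^\times/K^\times\mathbb A_F^\times\to\mathbb Z/l^N$$

which is unramified outside $z$ and surjective on the inertia groups above $z$. As $\infty$ is inert, $\chi$ is trivial on $K_\infty^\times$. So it cuts out a subfield $L_\chi$ of a ring class field, dihedral over $F$.

Let $\Lambda^r(N)$ consist of the sets $c$ of $r$ characters at distinct Kolyvagin primes with this property: for distinct $\chi,\chi'\in c$, the places of $K$ ramified in $L_\chi$ split completely in $L_{\chi'}$. The property is automatic when $l=p$, since the primes are inert. Put $L_c=\prod_{\chi\in c} L_\chi$. We write $c\pm\chi$ for adding or removing a character, and call the primes of the characters in $c$ the primes of $c$.

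(3.1.4) Suppose $l=p$. Every character $G_K\to\mathbb Z/p^m$ unramified outside $z$ lifts to a $\mathbb Z_p$-valued one, because $H^2(-,\mathbb Z/p)$ vanishes on an affine curve of characteristic $p$. Projection to the $-$ eigenspace of $\tau$ preserves this statement. That eigenspace consists of the characters trivial on $\mathbb A_F^\times$.

The group $\operatorname{Gal}(\bigcup_jK[jz]/K)$ has infinite $p$-rank, while $\operatorname{Pic}(A)$ and $\operatorname{Gal}(K[0]/K)$ are finite. So characters at $z$ exist for every Kolyvagin prime $z$.

### 3.2. The points $P_c$ and the classes $\gamma(c)$

For $c\in\Lambda^r(N)$, the group $\operatorname{Gal}(L_c/K)$ is the product of its inertia groups. These have generators $\sigma_\chi$ with $\chi(\sigma_\chi)=1$. Put $D_\chi=\sum_{j<l^N}j\sigma_\chi^j$ and $D_c=\prod_\chi D_\chi$. Then

$$P_c=D_cY_c \bmod l^N,\qquad Y_c=\operatorname{Tr}_{K[\mathfrak c]/L_c}y_{\mathfrak c},$$

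where $\mathfrak c$ is the sum of the conductors of the characters in $c$.

**3.2.1. Proposition.** *The element $P_c$ is fixed by $\operatorname{Gal}(L_c/K)$, and $\tau P_c=(-1)^{r+1}\epsilon P_c$.*

*Proof.* We tensor the groups of points with $\mathbb Z_l$, which kills the torsion by (3.1.2). Fix $\chi\in c$, a character at $z$. Put $c'=c-\chi$, $\sigma=\sigma_\chi$, $D=D_\chi$, $\mathcal N=\sum_j\sigma^j$ and $x=D_{c'}Y_{c'}$.

Suppose $l\ne p$, and put $y=D_{c'}Y_c$. The places above $z$ split completely in $L_{c'}$, so (1.3.1)(b) gives $\mathcal Ny=(a_z-2)x$. The integer $a_z-2=Q_z-1-|\tilde E(\kappa(z))|$ is divisible by $l^N$. Hence

$$(\sigma-1)Dy=l^N\theta,\qquad \theta=y-l^{-N}(a_z-2)x.\tag{3.2.2}$$

Suppose $l=p$. Lift $\chi$ by (3.1.4) to obtain a dihedral $\mathbb Z_p$-tower $(L_m)$ with $L_N=L_\chi$. Let $\alpha$ be the unit root of $E$ at $z$ and put $\beta=1-\alpha^{-2}$. Let $\mathfrak c'$ be the conductor of $L_{c'}$. Define

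$$y_m^*=D_{c'}\operatorname{Tr}_{K[\mathfrak c'+jz]/L_{c'}L_m}\ \alpha^{-j}\big(y_{\mathfrak c'+jz}-\alpha^{-1}y_{\mathfrak c'+(j-1)z}\big),$$

for any $j\ge1$ such that $L_m\subset K[jz]$. The symbol $\sigma_z$ is trivial on $L_{c'}L_m$. So (1.3.1)(a),(c) and $a_z=\alpha+Q_z/\alpha$ show that $y_m^*$ is independent of $j$, that these points are norm-compatible, and that $y_0^*=\beta x$.

Take $m=N$, and let $jz$ be the conductor of $\chi$, so that $j\ge2$. The sum of $\chi$ over any coset of $\operatorname{Gal}(K[\mathfrak c]/K[\mathfrak c-z])$ is zero, since this group has odd order $Q_z\equiv0\pmod{p^N}$. So the term involving $y_{\mathfrak c-z}$ contributes to $Dy_N^*$ a multiple of $p^N$ in $E(K[\mathfrak c])\otimes\mathbb Z_p$. By (3.1.2) it is a multiple of $p^N$ already over $L_c$. Since $\alpha\equiv\pm1$ and $Dx=\binom{p^N}{2}x$, we obtain

$$P_c\equiv\pm D\theta\pmod{p^N},\qquad\theta=y_N^*-\beta p^{-N}x,\qquad\mathcal N\theta=0.\tag{3.2.3}$$

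In both cases $\sigma$ fixes $P_c$. The last assertion now follows from (1.3.1)(d), because $\tau$ changes the sign of each of the $r$ characters. ∎

By (2.1.3), applied to $E_r$ and $L_c/F$, the point $P_c$ defines a class in $H^1(F,E_r[l^N])$. Let

$$\gamma(c)\in H^1(F,E_r[l^n])$$

be its image under multiplication by $l^e$. This is the class defined by $P_c$ modulo $l^n$.

For an element $x$ of order $l^a$ in an $R$-module, put $\operatorname{ind}(x)=n-a$. On $R$ this is the valuation. A homomorphism never decreases it. Since $E(L_c)/l^n$ is a free $R$-module, $\operatorname{ind}\gamma(c)$ is the largest $m\le n$ such that $l^m$ divides $P_c$.

### 3.3. Localizations of the classes $\gamma(c)$

**3.3.1. Proposition.** *For each character $\chi$ at a Kolyvagin prime $z$, and each twist $E_i$, there is a class $t_\chi\in H^1(F_z,E_i[l^n])$ with the following properties.*

(i) *$\langle t_\chi,t_\chi\rangle=0$, and $\delta(t_\chi)$ has order $l^n$.*

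*Put $f_\chi(x)=\langle t_\chi,x\rangle$. When $\delta(x)\in R\,\delta(t_\chi)$, define $s_\chi(x)\in R$ by $\delta(x)=s_\chi(x)\delta(t_\chi)$. We apply both maps to global classes by localizing at $z$.*

(ii) *The class $\gamma(c)$ is Kummer outside the primes of $c$.*

(iii) *If $\chi\in c$, then $f_\chi(\gamma(c))=0$, and $s_\chi(\gamma(c))$ is defined and is a unit multiple of $l^\nu f_\chi(\gamma(c-\chi))$.*

(iv) *Let $l=p$. If $z$ is anomalous for $E_i$, then $f_\chi$ on $E_i(F_z)$ is the reduction map to $\tilde E_i(\kappa(z))/p^n\cong R$, up to a unit. Otherwise it is $\chi\circ\lambda$ modulo $p^n$, up to a unit.*

*Proof.* For (ii), let $w$ be a place of $K$ unramified in $L_c$. The class of level $N$ has its image in $H^1(K_w^{\rm nr}/K_w,E)$. This group is killed by $|\Phi_w|$ [16, I.3.8]. Over the completion of $F$, the image is killed by $2|\Phi_w|$. Multiplication by $l^e$ therefore gives a Kummer class.

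*The case $l\ne p$.* Fix $w\mid z$. Identify $F_z$ with $K_w$ and both twists with $E$. Choose generators $u_1,u_2$ of orders $l^\nu,l^{b_z}$ for $E(K_w)[l^\infty]=\tilde E(\kappa(z))[l^\infty]$. Let $t_\chi$ be the homomorphism $g\mapsto\chi(g)\,l^{b_z-n}u_2$.

Its values lie in a cyclic group, so $\langle t_\chi,t_\chi\rangle=0$. Its non-zero multiples are ramified, whereas Kummer classes are unramified. This proves (i). By duality $f_\chi$ maps $E(K_w)$ onto $R$. As $n>\nu$, the element $f_\chi(u_2)$ is a unit.

Use the notation of (3.2.2). The completion of $L_c$ above $w$ is totally ramified over $K_w$, with group $\langle\sigma\rangle$. Reduction identifies the pro-$l$ part of its group of points with $\tilde E(\kappa(z))[l^\infty]$. In this group $\sigma$ acts trivially, and $Dy=\binom{l^N}{2}y$ is divisible by $l^n$. By (2.1.3), the localization of $\gamma(c)$ is the homomorphism $\sigma\mapsto-l^e\theta$.

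In the same group, (1.3.2) gives $y=l^{-N}(Q_z-1)x$. Therefore

$$l^e\theta=l^{-n}|\tilde E(\kappa(z))|\,x .$$

Write $x=x_1u_1+x_2u_2$. Then the localization of $\gamma(c)$ is a unit multiple of $l^\nu x_2t_\chi$. The localization of $\gamma(c-\chi)$ is the Kummer class of $x$, so $l^\nu f_\chi(\gamma(c-\chi))=l^\nu x_2f_\chi(u_2)$. This proves (iii).

*The case $l=p$.* Apply §2.2 to $K_z/F_z$, to the tower $(L_m)$, and to the twist $J$ for which $z$ is anomalous. We work at level $N$ and then pass to level $n$.

The two groups $H^1(F_z,E_i[p^N])$ are the eigenspaces of $\tau$ on $H^1(K_z,J[p^N])$. By Lemmas 2.2.2 and 2.2.5, each eigenspace of $\delta(\mathcal T)$ is cyclic of order $p^N$. Choose $t_\chi$ in the corresponding eigenspace of $\mathcal T$, mapping to a generator. Then (i) holds.

On $E_i(F_z)$, the kernel of $f_\chi$ at level $N$ is the group of norms. So (iv) follows from Lemma 2.2.2 and local class field theory.

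The prime $z$ splits completely in $L_{c-\chi}/K$. By (3.2.3), the class of $P_c$ localizes to $\pm t(\theta)\in\mathcal T$, and the class of $P_{c-\chi}$ localizes to the Kummer class of $x$. Lemmas 2.2.4 and 2.2.5 now give (iii). ∎

(3.3.2) Suppose that $s_\chi(x)$ and $s_\chi(y)$ are defined. Then $x-s_\chi(x)t_\chi$ and $y-s_\chi(y)t_\chi$ are Kummer at $z$, hence orthogonal. The local pairing at $z$ is therefore

$$\langle x,y\rangle=s_\chi(x)f_\chi(y)+s_\chi(y)f_\chi(x).$$

### 3.4. Refined Hasse principles

The first two lemmas concern $l=p$. Write $x^{\rm et}\in H^1(F,R(\psi_i))$ for the image of a class $x\in H^1(F,E_i[p^n])$ in the cohomology of the étale quotient.

**3.4.1. Lemma.** *Let $l=p$ and $x\in H^1(F,E_i[p^n])$. There are infinitely many Kolyvagin primes $z$, anomalous for $E_i$, such that $f_\chi(x)$ has the same order as $x^{\rm et}$ for every character $\chi$ at $z$.*

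*Proof.* The decomposition group at $\infty$ lies in the kernel of $\psi$, since $E$ is a Tate curve there. It does not lie in $G_K$. Also $-1\in\psi(G_K)$, by regularity. So there is $g\in G_F\setminus G_K$ with $\psi_i(g)=1$.

Let $M$ be the abelian extension of $F$ cut out by $K$ and $\psi$. As $\psi_i$ is non-trivial modulo $p$, the class $x^{\rm et}$ keeps its order on restriction to $G_M$. Choose $h\in G_M$ at which its value has this order. Then its value at one of $g$, $hg$ has this order too.

Choose $z$ of large degree with this Frobenius element, in a sufficiently large finite Galois extension of $F$. Then $z$ is a Kolyvagin prime, anomalous for $E_i$, and $x$ is Kummer at $z$. The value of $x^{\rm et}$ at Frobenius corresponds to the reduction of the local point under $H^1(\kappa(z),R)\cong\tilde E_i(\kappa(z))/p^n$. Now apply Proposition 3.3.1(iv). ∎

**3.4.2. Lemma.** *Let $l=p$, and let $z$ be a Kolyvagin prime which is not anomalous for $E_i$. Let $H\subset H^1(F,E_i[p^N])$ be a finite group of classes that are Kummer at $z$. Let $\xi:H\to\mathbb Z/p^N$ be a homomorphism which is non-zero on $H[p]$. Then there is a character $\chi$ at $z$ with $\chi(\lambda(y_z))=\xi(y)$ for all $y\in H$.*

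*Proof.* The pro-$p$ part of $E_i(F_z)$ is $\hat J(K_z)^-$, so $\lambda(y_z)$ is defined.

Let $y\in H^1(F,E_i[p])$ be non-zero and Kummer at $z$. We claim that some character of order $p$, unramified outside $z$ and in the $-$ eigenspace, is non-zero on $\lambda(y_z)$. Suppose not. As $\lambda(y_z)$ lies in the $-$ eigenspace, it is then killed by all characters of order $p$ unramified outside $z$. By class field theory it is congruent modulo $K_z^{\times p}$ to some $a\in K^\times$.

The trivialization of the formal group used to define $\lambda$ gives an isomorphism $\iota$ from $\mu_p$ to the connected part of $E[p]$. It is defined over $K^{\rm sep}$. The classes $y$ and $\iota_*(a)$ in $H^1(K^{\rm sep},E[p])$ become equal over the separable closure of the completion of $K_z^{\rm nr}$. That field is a separable extension of $K^{\rm sep}$. A finite $K^{\rm sep}$-scheme with a point over such an extension has a point over $K^{\rm sep}$. Hence $y=\iota_*(a)$ over $K^{\rm sep}$.

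Now $G_K$ fixes $y$, but acts on $\iota_*(a)$ through the non-trivial character $\psi^{\pm1}$ modulo $p$. So $y$ vanishes over $K^{\rm sep}$. Since $E(K^{\rm sep})[p]=0$, it follows that $y=0$. This proves the claim.

Let $\Gamma$ be the $-$ part of the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $z$. By the claim and (3.1.4), the map $H\to\Gamma/p^N$ given by $y\mapsto\lambda(y_z)$ is injective on $H[p]$, hence on $H$. So $\xi$ extends to a continuous character $\chi$ of $\Gamma/p^N$.

For $y\in H[p]$, the element $\lambda(y_z)$ is $p^{N-1}$ times an element of the inertia group. Since $\xi(H[p])\neq0$, the character $\chi$ is surjective on inertia. ∎

**3.4.3. Proposition.** *Let $l$ be regular. If $l=p$, assume that the Frobenius Selmer group over $K$ is zero. Let $c\in\Lambda^r(N)$ and $x\in\operatorname{Sel}_{l^n}(E_i)$. Let $y\in H^1(F,E_{i+1}[l^n])$ be non-zero and Kummer outside the primes of $c$. Then there is $\chi\notin c$ with $c+\chi\in\Lambda^{r+1}(N)$ such that $f_\chi$ is injective on $Rx$ and on $Ry$.*

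*Proof.* We may replace the non-zero classes by multiples of order $l$. If $x=0$, the conditions on $x$ below are simply omitted.

Suppose $l=p$. Then $x^{\rm et}\ne0$, for otherwise $x$ would come from the Frobenius Selmer group. Choose $z$ outside $c$ by Lemma 3.4.1. It is not anomalous for $E_{i+1}$, so Lemma 3.4.2 with $H=Ry$ provides $\chi$.

Suppose from now on that $l\ne p$. View $x$ and $y$ as non-zero classes in $H^1(K,E[l])$.

*Step 1. Construction of the character* (compare [7]). Let $S$ be the set of places of $K$ above the primes of $c$. Put

$$B=\{a\in K^\times:\ l^N\mid\operatorname{ord}_v(a)\text{ for all }v\notin S\},\qquad \Omega=L_c(\mu_{l^N},B^{1/l^N}).$$

The field $\Omega$ is finite and Galois over $F$, and unramified over $K$ outside $S$.

Let $z=w\bar w$ be a prime outside $c$ which splits completely in $\Omega$. Then $\mathcal O_w^\times/l^N$ injects into the finite group

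$$\mathbb A_K^\times\Big/K^\times\,\mathbb A_K^{\times l^N}\prod_{v\in S}K_v^\times\prod_{v\notin S,\ v\ne w}\mathcal O_v^\times .$$

Indeed, an element of the kernel agrees, modulo $l^N$-th powers at $w$, with an element of $B$. That element is itself an $l^N$-th power at $w$.

So a surjection $\mathcal O_w^\times\to\mathbb Z/l^N$ extends to a character $\chi'$ of this group. Put $\chi=\chi'-\chi'\circ\tau$. If $z$ is a Kolyvagin prime, then $\chi$ is a character at $z$ and $c+\chi\in\Lambda^{r+1}(N)$.

*Step 2. Reduction to the choice of a Frobenius element.* Call $g\in G_\Omega$ *suitable* if it acts on $T=T_lE$ as $1+l^\nu U$, with $U^2=0$ and $U\not\equiv0\pmod l$. Let $\ell(g)$ be the line $U(E[l])$.

Let $w$ have Frobenius element $g$ in a sufficiently large finite Galois extension of $F$. Then $z$ is a Kolyvagin prime which splits completely in $\Omega$. Evaluation at Frobenius identifies $E(K_w)/l^n$ with $T/(l^n,g-1)T$. The map $f_\chi$ is surjective and kills $l^\nu UT$, so modulo $l$ its kernel is $\ell(g)$. By Chebotarev's theorem it suffices to find a suitable $g$ with

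$$x(g)\notin\ell(g)\quad\text{and}\quad y(g)\notin\ell(g).$$

Put $M=\Omega(E[l^\infty])$.

*Step 3. The case of odd $l$.* Put $M_0=K(E[l^\infty])$. The group $\operatorname{Gal}(M_0/K)$ contains a scalar $\zeta\not\equiv1\pmod l$, namely the Teichmüller lift of the homothety in Definition 1.1.1. So $H^1(M_0/K,E[l])=0$.

The group $\operatorname{Gal}(M/M_0)$ embeds in $\operatorname{Gal}(L_c/K)\times\operatorname{Hom}(B,\mu_{l^N})$. The scalar $\zeta$ acts on the two factors by $1$ and $\zeta^2$, and on $E[l]$ by $\zeta$. So there is no non-zero equivariant homomorphism $\operatorname{Gal}(M/M_0)\to E[l]$. Hence $H^1(M/K,E[l])=0$, and $x,y$ restrict to non-zero homomorphisms on $G_M$.

Choose $h\in G_M$ with $x(h)\neq0$ and $y(h)\ne0$, and a line $\ell$ containing neither value. The extension $\Omega\bar{\mathbb F}_q/K\bar{\mathbb F}_q$ is abelian. So (3.1.1) gives a suitable $g_0$ with $\ell(g_0)=\ell$. Each of the two conditions on $g=h^jg_0$ excludes one value of $j$ modulo $l$. As $l\ge3$, some $j$ satisfies both.

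*Step 4. The case $l=2$.* Let $v$ be a place of $K$ above the place in Definition 1.1.1(ii). Its inertia group lies in $G_\Omega$ and contains a suitable element $g_0$. The component group at $v$ has odd order, so $x$ and $y$ are unramified at $v$. Hence $x(g)$ and $y(g)$ lie in $(g-1)E[2]=\ell(g)$ for every conjugate $g$ of $g_0$.

The module $E[2]$ is irreducible, so there is a conjugate $g_1$ with $\ell(g_1)\ne\ell(g_0)$. In a basis of $T$ fixed respectively by $g_0$ and $g_1$, these are the two elementary matrices with unit off-diagonal entries. So they topologically generate $\operatorname{SL}_2(\mathbb Z_2)$.

After subtracting a coboundary, $x(g_0)=x(g_1)=0$. If $x$ also vanished on $G_M$, it would vanish on the group generated by $G_M,g_0,g_1$. This is the normal subgroup $G_{\Omega(\mu_{2^\infty})}$, which has no invariants in $E[2]$. That would force $x=0$.

Thus $x(G_M)\neq 0$, and $x(G_M)=E[2]$ by irreducibility. The same holds for $y$. A group is not the union of two proper subgroups, so some $h\in G_M$ has $x(h),y(h)\notin\ell(g_0)$. Take $g=hg_0$. ∎

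## Chapter 4. Structure of the Tate–Shafarevich group

### 4.1. Statement of the main theorems

The *invariants* of a finite abelian $l$-group $\bigoplus_j\mathbb Z/l^{a_j}$ are the exponents $a_1\ge a_2\ge\cdots$, continued by zeros. Theorem 1.1.2 will follow from the next result, which makes no assumption on $P_0$.

**4.1.1. Theorem.** *Let $l$ be regular. If $l=p$, assume that the Frobenius Selmer group over $K$ is zero. Let $r\ge1$, put $\mu=m_{r-1}(N)+\nu$, and suppose $n>2(\mu+\nu)$. Then the invariants of $\operatorname{Sel}_{l^n}(E_r)$ satisfy*

$$a_r=a_{r+1}=\mu-m_r(N).$$

For the next theorem take $l=p$. Let $V^m:E^{(p^m)}\to E$ be the iterated Verschiebung. Let $b_0$ be the largest $m$ with $P_0\in V^m(E^{(p^m)}(K))$. For a Kolyvagin prime $z$ outside $c$, let $b(c,z)$ be the largest $m\le n$ such that $p^m$ divides the reduction of $P_c$ at a place above $z$.

**4.1.2. Theorem.** *Assume that $P_0$ has infinite order and that $p$ is regular. Then $b_0$ is finite, and the following hold for $n>3b_0$.*

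(i) *There is a Kolyvagin prime $z_1$, anomalous for $E_0$, with $b(\emptyset,z_1)=b_0$. For any such prime and any character $\chi_1$ at it, there is a Kolyvagin prime $z_2$, anomalous for $E_1$, with $b(\{\chi_1\},z_2)\le b_0$.*

(ii) *Make any such choices, and put $c_1=\emptyset$ and $c_2=\{\chi_1\}$. Let $r=1$ or $2$, and put $b=b(c_r,z_r)$. Let $\mathcal X$ be the set of characters $\chi$ at $z_r$ such that all points of $E_r(F)$ are local norms from $L_\chi$ at $z_r$. Let $L$ be the compositum of the fields $L_{c_r+\chi}$ for $\chi\in\mathcal X$. Then $\operatorname{Sha}(E_r/F)[p^\infty]$ is isomorphic to the subgroup of*

$$E(L)\big/\big(p^bE(L)+E(K)\big)$$

*generated by the points $P_{c_r+\chi}$ for $\chi\in\mathcal X$.*

The curve $E$ is $E_1$ if $\epsilon=1$ and $E_2$ if $\epsilon=-1$. For $r=1$ the norm condition is empty.

**4.1.3. Proposition.** *Assume that $P_0$ has infinite order. Let $M_0^{(m)}$ be the exponent of the largest power of $p$ dividing the image of $P_0$ in $E^{(p^m)}(K)$. For all large $m$,*

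$$\big|\operatorname{Sha}(E^{(p^m)}/F)[p^\infty]\big|>p^{2M_0^{(m)}} .$$

*So for these curves the formula of* [2] *fails at $p$ for every decreasing sequence of non-negative integers beginning with $M_0^{(m)}$.*

*4.1.4. Remarks.* (1) For odd $l$, the group $\operatorname{Sha}(E/K)[l^\infty]$ is the sum of the groups for $E^+$ and $E^-$. In Theorem 1.1.2 it is therefore the product over all $i\ge0$.

(2) Let $p\ge13$ and $F=\mathbb F_q(t)$, and let $E$ be the curve

$$y^2+xy=x^3-\frac{36x+1}{t-1728},$$

which has $j(E)=t$. Its mod $l$ geometric monodromy is $\operatorname{SL}_2(\mathbb F_l)$ for every $l\ne p$. It has split reduction of type $I_1$ at $\infty$, and its Hasse invariant has a simple zero. So every prime is regular, for every $K$ as in §1.2. When $P_0$ has infinite order, the theorems determine the whole Tate–Shafarevich group of the twist $E^-$.

### 4.2. Two consequences of global duality

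**4.2.1. Lemma.** *Let $\gamma\in H^1(F,E_i[l^n])$ and $x\in\operatorname{Sel}_{l^n}(E_i)$ both be killed by $l^{n-b}$. Suppose that the image of $\gamma$ in $\bigoplus_vH^1(F_v,E_i)$ is a finite sum $l^b\sum_\chi a_\chi\delta(t_\chi)$. Then $\sum_\chi a_\chi f_\chi(x)=0$.*

*Proof.* Both classes come from level $n-b$. If $x_v$ are local points representing $x$ at that level, then the $l^bx_v$ represent it at level $n$. The assertion says that the local pairings at level $n-b$ sum to zero. ∎

**4.2.2. Lemma.** *Let $c\in\Lambda^r(N)$ and $\chi_0\in c$. For either twist there is $h\in H^1(F,E_i[l^n])$ of order $l^n$ such that*

- *$h$ is Kummer outside the primes of $c$;*
- *$s_\chi(h)$ is defined for all $\chi\in c$;*
- *$f_\chi(h)=0$ for all $\chi\in c-\chi_0$.*

*Proof* (compare [13, §4.1]). Let $H$ be the group defined by the first two conditions. Let $S$ be the common kernel in $\operatorname{Sel}_{l^n}(E_i)$ of the $f_\chi$ for $\chi\in c$. For $m\le n$, (2.1.2) gives an exact sequence

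$$0\to\operatorname{Sel}_{l^m}(E_i)\to H[l^m]\to(\mathbb Z/l^m)^r\to\operatorname{Sel}_{l^m}(E_i)^\vee\to S[l^m]^\vee\to0 .$$

So $|H[l^m]|=l^{mr}|S[l^m]|$. Comparing $m=n$ with $m=n-1$ gives $|l^{n-1}H|\ge l^r$. Hence $H$ contains a copy of $R^r$. The common kernel of $r-1$ linear forms on $R^r$ contains an element of order $l^n$. ∎

### 4.3. Proof of Theorems 4.1.1 and 1.1.2

*Proof of Theorem 4.1.1.* Write $m_j=m_j(N)$.

*Step 1. The upper bound.* Choose $c\in\Lambda^{r-1}(N)$ with $\operatorname{ind}\gamma(c)=m_{r-1}$, and put $a=\min(a_r,\mu+1)$. The Selmer group contains $(\mathbb Z/l^a)^r$. So it contains an element $x$ of order $l^a$ killed by the $r-1$ forms $f_{\chi'}$ with $\chi'\in c$.

By Proposition 3.4.3, choose $\chi$ such that $f_\chi$ is injective on $Rx$ and on $R\gamma(c)$. By Proposition 3.3.1(iii), $s_\chi(\gamma(c+\chi))$ has valuation $\mu$. In particular $m_r\le\mu$. Put $d=\mu-m_r$.

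Both $\gamma(c+\chi)$ and $x$ are killed by $l^{n-m_r}$. Apply Lemma 4.2.1 with $b=m_r$. Only the term for $\chi$ survives, and it gives $l^df_\chi(x)=0$. So $a\le d$. Since $d\le\mu$, this means $a_r\le d$.

It remains to show that $a_{r+1}\ge d$, and we may assume $d>0$. Call $c\in\Lambda^r(N)$ *minimal* if $\operatorname{ind}\gamma(c)=m_r$. By Proposition 3.3.1(iii), all the $s_\chi(\gamma(c))$ are divisible by $l^\mu$. So for minimal $c$,

$$x_c=l^{n-\mu}\gamma(c)$$

is a Selmer class of order $l^d$. Put $\bar x_c=l^{d-1}x_c$.

*Step 2. Exchange of a character.* Let $c$ be minimal and $\chi_0\in c$. We show that there is $\chi$ with $f_\chi(\bar x_c)\ne0$ such that $c-\chi_0+\chi$ is minimal.

Take $h\in H^1(F,E_{r+1}[l^n])$ as in Lemma 4.2.2. By Proposition 3.4.3, choose $\chi$ with $f_\chi(\bar x_c)\ne0$ and $f_\chi(h)$ a unit. Then $f_\chi$ is injective on $R\gamma(c)$.

Put $\gamma=\gamma(c+\chi)$. The valuation of $s_\chi(\gamma)$ is $m_r+\nu<n$. The local pairings of $\gamma$ with $h$ sum to zero. By (3.3.2) and Proposition 3.3.1 this reads

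$$s_\chi(\gamma)f_\chi(h)+s_{\chi_0}(\gamma)f_{\chi_0}(h)=0 .$$

So $s_{\chi_0}(\gamma)$ has valuation at most $m_r+\nu$. Proposition 3.3.1(iii) then gives $\operatorname{ind}\gamma(c-\chi_0+\chi)\le m_r$, as required.

*Step 3. The lower bound.* Start with a minimal set $c_0$, and exchange its $r$ characters one at a time. This gives minimal sets $c_0,\dots,c_r$ and new characters $\chi_1,\dots,\chi_r$, with $\chi_j\in c_i$ for $i\ge j$. By Step 2 and Proposition 3.3.1(iii),

$$f_{\chi_j}(\bar x_{c_{j-1}})\ne0,\qquad f_{\chi_j}(\bar x_{c_i})=0\quad(i\ge j).$$

Also $\bar x_{c_r}\ne0$. So $\bar x_{c_0},\dots,\bar x_{c_r}$ are linearly independent over $\mathbb F_l$. The $x_{c_i}$ therefore generate a subgroup $(\mathbb Z/l^d)^{r+1}$ of the Selmer group, and $a_{r+1}\ge d$. ∎

*Proof of Theorem 1.1.2.* Let $s_1^{(r)}\ge s_2^{(r)}\ge\cdots$ be the invariants of $\operatorname{Sel}_{l^\infty}(E_r)$, where a summand $\mathbb Q_l/\mathbb Z_l$ counts as $\infty$. By (3.1.2), the invariants of $\operatorname{Sel}_{l^n}(E_r)$ are $\min(s_j^{(r)},n)$.

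As $P_0$ has infinite order, $m_0(N)=M_0$ for large $N$. By Theorem 4.1.1 and induction on $r$, the integer $m_r(N)$ is constant for large $N$, and

$$s_r^{(r)}=s_{r+1}^{(r)}=M_{r-1}-M_r\qquad(r\ge1).$$

Taking $r$ odd gives all the invariants for $E_1$. They are finite, so $E_1(F)$ is finite and this Selmer group equals $\operatorname{Sha}(E_1/F)[l^\infty]$.

Taking $r$ even gives all the invariants for $E_0$ except the first. By (1.3.1)(d), a multiple of $P_0$ is a point of infinite order in $E_0(F)$. So the first invariant is infinite, $E_0(F)$ has rank one, and the remaining invariants are those of $\operatorname{Sha}(E_0/F)[l^\infty]$.

Since $E_1=E^\epsilon$ and $E_0=E^{-\epsilon}$, the theorem follows. ∎

### 4.4. Proof of Theorem 4.1.2

*Finiteness of $b_0$.* The function $j(E)$ is not constant. So over some finite extension of $K$ there is a place of good supersingular reduction. The reductions of all the curves $E^{(p^m)}$ at that place have the same number $h$ of points. On the formal groups, each Verschiebung increases the valuation of the parameter by at least one. If $P_0$ were in the image of every $V^m$, the parameter of $hP_0$ would be zero. This is impossible, as $P_0$ has infinite order.

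*Proof of* (i). The class $\gamma(\emptyset)^{\rm et}$ is the image of $P_0$ under the Kummer map of $V^n$. As $\psi$ is non-trivial on $G_K$ modulo $p$, it has order $p^{n-b_0}$. Lemma 3.4.1 gives $z_1$.

By Proposition 3.3.1, $s_{\chi_1}(\gamma(c_2))$ has valuation $b_0$. The prime $z_1$ is not anomalous for $E_1$. So the first cohomology over $F_{z_1}$ of the connected part of $E_1[p^n]$ is

$$(K_{z_1}^\times/p^n)^-=(U^1(K_{z_1})/p^n)^-,$$

and it maps into the Kummer classes. A multiple of $\gamma(c_2)$ with zero étale image is therefore killed by $s_{\chi_1}$. Hence $\gamma(c_2)^{\rm et}$ has order at least $p^{n-b_0}$. Lemma 3.4.1 gives $z_2$.

*Proof of* (ii). Put $Z=E_r(F)/p^n$. This is a free $R$-module, so

$$\operatorname{Sel}_{p^n}(E_r)=Z\oplus S,\qquad S\cong\operatorname{Sha}(E_r/F)[p^n].$$

For $\chi\in\mathcal X$ put $\gamma_\chi=\gamma(c_r+\chi)$. By Proposition 3.3.1, $s_\chi(\gamma_\chi)=u_\chi p^b$ with $u_\chi$ a unit.

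If $r=2$, apply Lemma 4.2.1 at level $n$ to $\gamma_\chi$ and $\gamma(\emptyset)$. The norm condition gives $f_\chi(\gamma(\emptyset))=0$. Therefore

$$s_{\chi_1}(\gamma_\chi)\in p^{n-b_0}R.\tag{4.4.1}$$

In both cases $p^{n-b}\gamma_\chi$ is a Selmer class, since $b\le b_0$ and $n>3b_0$.

Let $\mathcal F$ be the free $R$-module on $\mathcal X$. Define

$$\Phi:\mathcal F\to\operatorname{Sel}_{p^n}(E_r)/Z=S,\qquad\chi\mapsto p^{n-b}\gamma_\chi,$$

$$\Psi:\mathcal F\to\operatorname{Hom}(S[p^{b+1}],R),\qquad\chi\mapsto u_\chi f_\chi .$$

The image of $\Phi$ lies in $S[p^b]$.

The map $\Psi$ is surjective. Indeed, let $x\in S[p]$ be non-zero. There is a homomorphism $\operatorname{Sel}_{p^N}(E_r)\to\mathbb Z/p^N$ which kills the image of $E_r(F)$ but not $x$. Lemma 3.4.2 turns it into a character $\chi\in\mathcal X$ with $f_\chi(x)\ne0$.

Next, $\ker\Phi\subset\ker\Psi$. Suppose $p^{n-b}\sum a_\chi\gamma_\chi$ lies in $Z$. It then lies in $Z[p^b]=p^{n-b}Z$. So for some $\zeta\in Z$ the class $\sum a_\chi\gamma_\chi-\zeta$ is killed by $p^{n-b}$. Apply Lemma 4.2.1 to this class and to $x\in S[p^{b+1}]$. If $r=2$, the term at $z_1$ vanishes by (4.4.1), because $n-b_0-b\ge b+1$. What remains is $\sum a_\chi u_\chi f_\chi(x)=0$.

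It follows that

$$|S[p^{b+1}]|\le|\operatorname{im}\Phi|\le|S[p^b]|.$$

So $S$ is killed by $p^b$, and $\Phi$ is surjective. As $b<n$, we have $S\cong\operatorname{Sha}(E_r/F)[p^\infty]$.

Finally, $p^{n-b}\gamma_\chi$ is the class in $H^1(K,E[p^b])$ defined by $P_{c_r+\chi}$ modulo $p^b$. Restriction to $L$ is injective on this group. The kernel of its map to $H^1(K,E)$ is $E(K)/p^b$. Since $p$ is odd, $H^1(F,E_r)[p^\infty]$ injects into $H^1(K,E)$. This identifies $\operatorname{im}\Phi$ with the subgroup in the statement. ∎

### 4.5. Proof of Proposition 4.1.3

Applying $V^m$ shows that $M_0^{(m)}\le m+O(1)$.

Theorem 1.1.2, for one regular prime $l\neq p$, shows that $\operatorname{Sha}(E^{(p^m)}/F)[l^\infty]$ is finite. By [9], the Birch and Swinnerton-Dyer formula then holds for all these curves. They have the same $L$-function, so the quantity

$$\frac{|\operatorname{Sha}|\cdot\operatorname{Reg}\cdot\prod_vc_v}{|E^{(p^m)}(F)_{\rm tors}|^2\ q^{\deg\Delta/12}}$$

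is independent of $m$. Here $\Delta$ is the minimal discriminant, and the $c_v$ are the Tamagawa numbers.

The regulator and the product of the $c_v$ are bounded above by $p^{O(m)}$. On the other hand, $\deg\Delta\ge p^m\deg j(E)$. The prime-to-$p$ part of $\operatorname{Sha}$ does not depend on $m$. Hence the logarithm of the order of the $p$-primary part grows at least like a positive multiple of $p^m$. ∎

## References

[1] Brown M.L., *Heegner Modules and Elliptic Curves*. Lecture Notes in Math. 1849, Springer, 2004.

[2] Brown M.L., Structure of Tate-Shafarevich groups of elliptic curves over global function fields. arXiv:1602.02932.

[3] Alonso R., Castella F., Rivero Ó., The diagonal cycle Euler system for $\mathrm{GL}_2\times\mathrm{GL}_2$. arXiv:2106.05322.

[4] Bertolini M., Darmon H., Heegner points on Mumford–Tate curves. Invent. Math. 126 (1996).

[5] Česnavičius K., Poitou–Tate without restrictions on the order. Math. Res. Lett. 22 (2015).

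[6] Darmon H., A refined conjecture of Mazur–Tate type for Heegner points. Invent. Math. 110 (1992).

[7] Gras G., Munnier A., Extensions cycliques $T$-totalement ramifiées. Publ. Math. Besançon (1998).

[8] Igusa J., Fibre systems of Jacobian varieties III. Amer. J. Math. 81 (1959).

[9] Kato K., Trihan F., On the conjectures of Birch and Swinnerton-Dyer in characteristic $p>0$. Invent. Math. 153 (2003).

[10] Kolyvagin V.A., On the structure of Shafarevich–Tate groups. In: Lecture Notes in Math. 1479, Springer, 1991.

[11] Lubin J., Rosen M., The norm map for ordinary abelian varieties. J. Algebra 52 (1978).

[12] Mazur B., Rational points of abelian varieties with values in towers of number fields. Invent. Math. 18 (1972).

[13] Mazur B., Rubin K., *Kolyvagin Systems*. Mem. Amer. Math. Soc. 168 (2004).

[14] Mazur B., Rubin K., Finding large Selmer rank via an arithmetic theory of local constants. Ann. of Math. 166 (2007).

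[15] McCallum W.G., Kolyvagin's work on Shafarevich–Tate groups. In: *L-functions and Arithmetic*, Cambridge Univ. Press, 1991.

[16] Milne J.S., *Arithmetic Duality Theorems*. Academic Press, 1986.

[17] Milne J.S., Elements of order $p$ in the Tate–Šafarevič group. Bull. London Math. Soc. 2 (1970).

[18] Serre J.-P., *Local Fields*. Springer, 1979.

[19] Vigni S., On ring class eigenspaces of Mordell–Weil groups of elliptic curves over global function fields. arXiv:0804.1658.
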